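\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Progressions in the primes along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every subset of the primes of positive relative density contains $k$-term arithmetic progressions whose common difference is a sum of boundedly many powers of $2$. The proof rests on a relative Szemer\'edi theorem in which the common difference is the position of a random walk after a bounded number of steps. No approximate translation invariance is assumed of the steps. In the multiplicative group, the same theorem shows that the shifted primes contain geoarithmetic progressions $\{b(a+id)^j : 0 \le i,j<k\}$ of every size, with all ratios $a+id$ bounded by a power of $\log b$.
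\end{abstract}

\maketitle

\section{Introduction}

Once a pattern has been found in the primes, one can ask how far its parameters may be restricted. We consider this question for $k$-term arithmetic progressions ($k$-APs) and for their multiplicative relatives. Write $\CP$ for the set of primes and $[N]=\{1,\dots,N\}$. The starting point is the theorem of Green and Tao \cite{GT08}.

\begin{theorem}[Green--Tao]\label{thm:gt}
Fix $k\ge 3$ and $\delta>0$. If $N$ is large, then every set $A\subset\CP\cap[N]$ of size at least $\delta N/\log N$ contains a $k$-AP with nonzero common difference.
\end{theorem}

Its proof is by transference. The primes are placed inside a pseudorandom majorant, and Szemer\'edi's theorem is shown to hold relative to any such majorant. Conlon, Fox and Zhao \cite{CFZ} later simplified the second step and weakened its hypotheses. Tao and Ziegler \cite{TZ08,TZ14} showed that the common difference can be taken to be at most $(\log N)^{L}$. Shao \cite{Sh17} obtained $L=(k-1)2^{k-2}$ and recently lowered this exponent \cite{Sh26}.

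Instead of the size of the common difference, one may restrict its digits. Han, Rahimi and Yang \cite{HRY} have used the circle method to study $3$-APs of primes whose common difference has restricted digits. A far more severe requirement is that it have only boundedly many nonzero digits. This is the kind of condition in Linnik's theorem \cite{Lin,Gal75} that every large even number is a sum of two primes and boundedly many powers of $2$. Dense sets of integers contain progressions with such differences, by the work of Furstenberg and Katznelson \cite{FK85,FK91}. Our first result shows that dense sets of primes do too.

\begin{theorem}[Common differences with few digits]\label{thm:digits}
Fix integers $k\ge3$, $g\ge2$ and a real $\delta>0$. There is a constant $C=C(k,g,\delta)$ such that, for all large $N$, every set $A\subset\CP\cap[N]$ of size at least $\delta N/\log N$ contains a $k$-AP with common difference
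\[ d=g^{e_1}+\dots+g^{e_n},\qquad 1\le n\le C,\quad e_1,\dots,e_n\in\Z_{\ge0}. \]
In particular, $d$ has at most $C$ nonzero digits in base $g$.
\end{theorem}

We have not found this in the literature even for $k=3$ and $A=\CP\cap[N]$.

Our second result is multiplicative. A \emph{geoarithmetic progression} is a set $\{b(a+id)^j:0\le i,j<k\}$. It consists of $k$ geometric progressions with a common first term, whose ratios form a $k$-AP. Bergelson \cite{Ber} proved that every multiplicatively large set of integers contains such configurations; see also \cite{BBHS}. Richter and Ter\"av\"ainen \cite{RT} recently showed by transference that $\CP-1$ contains arbitrarily long geometric progressions. Their argument gives one ratio, bounded by $\exp((\log b)^{c})$ for a small $c>0$. We obtain the whole geoarithmetic configuration, with polylogarithmic ratios.

\begin{theorem}[Geoarithmetic progressions in shifted primes]\label{thm:geo}
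Fix $k\ge3$ and $h\in\{1,-1\}$, and colour the primes with finitely many colours. There is a constant $L$, depending only on $k$ and the number of colours, with the following property. For infinitely many $b$ there are integers $a\ge2$ and $d\ge1$ with $a+(k-1)d\le(\log b)^L$ such that the numbers
\[ b(a+id)^j+h\qquad(0\le i,j<k) \]
are all primes of the same colour.
\end{theorem}

Both results come from one relative Szemer\'edi theorem. Let an abelian group $\Gamma$ act on a finite set $X$, and write the action as $x+\gamma$. Let $S$ be a finite nonempty multiset in $\Gamma$. For $f:X\to\R$ put
\[ \Lambda_m(f)=\E_{x\in X}\E_{s_1,\dots,s_m\in S}\prod_{j=0}^{k-1}f\big(x+j(s_1+\dots+s_m)\big). \]
This counts $k$-APs whose common difference is the position at time $m$ of the random walk with steps in $S$.

\begin{theorem}[Relative Szemer\'edi theorem along random walks]\label{thm:relative}
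For $k\ge3$ and $\delta>0$ there are an integer $J$ and reals $\eta,c>0$, depending only on $k$ and $\delta$, such that the following holds for all $\Gamma,X,S$. Suppose that $\nu$ satisfies the $(k,J,\eta)$-linear forms condition along $S$, that $0\le f\le\nu$, and that $\E f\ge\delta$. Then $\Lambda_m(f)\ge c$ for some $m$ with $2\le m\le J$.
\end{theorem}

The linear forms condition is given in Definition \ref{def:lfc}. The number of factors of $\nu$ in it depends on $k$ alone, which is essential for applications to primes.

\begin{remark}[Comparison with narrow progressions]
The arguments in \cite{TZ08,TZ14,Sh17} average over intervals, and an interval is almost unchanged by a much shorter translation. This is used to make the test functions of the dense model theorem almost closed under multiplication; see \cite[Section 8]{Sh17}. Sums of boundedly many powers of $2$ lack this property: if the same power is added to two independent sums, their digits reveal it. The new ingredient here is Lemma \ref{lem:common}. It shows that forcing a common step on several walks changes any given test functions very little, even though it changes the joint distribution of the walks completely.
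\end{remark}

\begin{remark}[Necessary restrictions]
If $\delta<1$ then $C\ge k-1$ in Theorem \ref{thm:digits}. Indeed, only $O((\log N)^{k-2})$ integers up to $N$ are sums of at most $k-2$ powers of $g$. By the upper bound sieve, each is the difference of $O(N(\log\log N)^k/(\log N)^k)$ prime $k$-APs in $[N]$. All of these can be destroyed by deleting $o(N/\log N)$ primes.

The constant $C$ must also depend on $\delta$. One may take $A$ inside a residue class modulo $g^n-1$, and every positive multiple of $g^n-1$ has digit sum at least $n(g-1)$.

Theorem \ref{thm:geo} does not extend to all subsets of positive relative density, because $p-h$ is squarefree for a positive proportion of primes $p$.
\end{remark}

The Hardy--Littlewood conjecture predicts that for the set of all primes one may take $d$ bounded in Theorem \ref{thm:digits}, and $a,d$ bounded in Theorem \ref{thm:geo}. Our method does not reach these statements. Nor does it give reasonable values of $C$ and $L$, since it passes through the density Hales--Jewett theorem.

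\section{Outline of proof}\label{sec:outline}

\emph{Conventions.} The integer $k\ge3$ is fixed. We put $I=\{0,\dots,k-1\}$ and $T=k^24^k$. Implied constants may depend on $k$ and $g$. The notation $o(1)$ refers to $N\to\infty$ with all other parameters fixed. Averages over a multiset are taken with multiplicity.

\begin{definition}[Linear forms condition]\label{def:lfc}
A function $\nu:X\to\R_{\ge0}$ satisfies the \emph{$(k,J,\eta)$-linear forms condition along $S$} if
\[ \Big|\E_{x\in X}\E_{s\in S^J}\prod_{i=1}^t\nu\big(x+\lambda_i(s)\big)-1\Big|\le\eta \]
whenever $t\le4^k$ and $\lambda_1,\dots,\lambda_t$ are distinct homogeneous linear forms in $J$ variables with integer coefficients in $[-k,k]$.
\end{definition}

Theorem \ref{thm:relative} is proved in Sections \ref{sec:relative}--\ref{sec:counting}. To apply it we need two majorants, which are constructed in Sections \ref{sec:sieve}--\ref{sec:pseudo}. In the first, the modulus $W$ of the $W$-trick does not grow with $N$. This is forced on us, because $W$ will divide the common difference.

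\begin{proposition}[The additive majorant]\label{prop:add}
There are an integer $r=r(k)$ and a real $\kappa=\kappa(k)>0$ with the following property. Given $g,J,\eta$, there is an integer $W$ such that for all large $N$ the following holds. Put $N'=\lfloor2N/W\rfloor$, and identify $X=\Z/N'\Z$ with $[N']$. There is a multiset $S$ of positive integers at most $rN^{1/4}$, each a sum of $r$ powers of $g$, and for every $b\in[W]$ coprime to $W$ there is a function $\nu$ on $X$, such that:
\begin{enumerate}
\item $\nu(x)=\kappa\frac{\varphi(W)}{W}\log N$ whenever $Wx+b$ is a prime exceeding $N^{1/2}$;
\item $\nu$ satisfies the $(k,J,\eta)$-linear forms condition along $S$.
\end{enumerate}
\end{proposition}

For the second majorant we write the action multiplicatively.

\begin{proposition}[The multiplicative majorant]\label{prop:mult}
There is an integer $B=B(k)$ with the following property. Let $h\in\{1,-1\}$ and let $N$ be large. There are a subgroup $\Gamma\le\Q_{>0}^\times$ acting on a finite set $X$, a map $b:X\to\Z_{>0}$, functions $0\le f_0\le\nu$ on $X$, a prime $H$, and a set $S\subset\Gamma$ of integers in $(H/4,H/2)$, such that:
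\begin{enumerate}
\item $H\asymp(\log N)^{B+k^2+1}$ and $|S|\gg H$;
\item $\E f_0\gg1$ and $f_0\ll\log N$, and $b(x)+h$ is a prime exceeding $N^{1/2}$ whenever $f_0(x)>0$.
\end{enumerate}
Moreover, fix any $U\ge1$, and call $\gamma\in\Gamma$ \emph{small} if its numerator and denominator are at most $H^U$. Then, for $N$ large in terms of $U$:
\begin{enumerate}
\setcounter{enumi}{2}
\item if $t\le T$ and $\gamma_1,\dots,\gamma_t$ are small, then $\E_x\prod_i\nu(\gamma_ix)$ is $O((\log N)^B)$, and it is uniformly $1+o(1)$ when the $\gamma_i$ are distinct;
\item there is a set $X_0\subset X$ with $\E(\nu1_{X_0})=o(1)$ such that $b(\gamma x)=\gamma b(x)$ for all $x\notin X_0$ and all small integers $\gamma\in\Gamma$.
\end{enumerate}
\end{proposition}

Together with Theorem \ref{thm:relative}, this gives many geometric progressions with polylogarithmic ratio. To make the ratios form a $k$-AP we transfer a second time, now inside the set of ratios. This is done in Section \ref{sec:geo}. The additive result can be deduced at once.

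\begin{proof}[Proof of Theorem \ref{thm:digits}, assuming Theorem \ref{thm:relative} and Proposition \ref{prop:add}]
Take $J$ and $\eta$ from Theorem \ref{thm:relative} for the density $\kappa\delta/4$, and then $W$ and $S$ from Proposition \ref{prop:add}. Some reduced class $b\pmod W$ contains at least $\delta N/(2\varphi(W)\log N)$ elements of $A$ that exceed $N^{1/2}$. Let $\nu$ be the majorant for this $b$. Put $f(x)=\nu(x)$ if $Wx+b$ is one of these elements, and $f(x)=0$ otherwise. Since $N'\le2N/W$, we have $\E f\ge\kappa\delta/4$.

By Theorem \ref{thm:relative} there are $x\in X$ and $d=s_1+\dots+s_m$, with $2\le m\le J$ and $s_i\in S$, such that $f(x+jd)>0$ for all $j\in I$. Here $x\le N/W$ and $0<d\le JrN^{1/4}$, so the integers $x+jd$ all lie in $[N']$. Hence the numbers $W(x+jd)+b$ form a $k$-AP in $A$. Its common difference $Wd$ is a sum of at most $WrJ$ powers of $g$.
\end{proof}

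\section{The sieve weight and its correlations}\label{sec:sieve}

We use the smooth weights of Goldston--Y{\i}ld{\i}r{\i}m type from \cite[Appendix D]{GT10}. Fix a smooth function $\chi:\R\to\R$ supported on $[-1,1]$, with $\chi(0)\ne0$ and $\int_0^\infty\chi'(x)^2\,dx=1$. Put
\[ R=N^{1/(10T)},\qquad \kappa=\chi(0)^2/(10T). \]
Let $W$ be a squarefree integer whose prime factors are at most $(\log N)^{1/10}$, and let $w$ be the least prime not dividing $W$. Define
\[ \nu_W(n)=\frac{\varphi(W)}{W}\log R\,\Big(\sum_{d\mid n}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2. \]
Then
\begin{equation}\label{eq:prime}
\nu_W(p)=\kappa\frac{\varphi(W)}{W}\log N\qquad\text{for all primes }p>R.
\end{equation}
For $n\ne0$ write
\[ \beta(n)=\sum_{p\mid n,\ p\nmid W}\frac1p. \]
The next estimate is standard in nature; compare \cite[Section 3]{Sh17} and \cite[Proposition 2.4]{RT}. We include the proof, following \cite{GT10}, because we need one version that is uniform in all the coefficients.

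\begin{proposition}[Correlation estimate]\label{prop:corr}
There are integers $B,B'\ge1$, depending only on $k$, with the following property. Let $t\le T$, and let $L_i(n)=Wa_in+b_i$ for $i\in[t]$, where $a_i\ge1$ and $\gcd(Wa_i,b_i)=1$. Let $M$ be the average of $\prod_i\nu_W(L_i(n))$ over an interval of at least $N^{1/2}$ integers. Then $M\ll(\log N)^B$. If
\[ \Delta=\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i) \]
is nonzero, then
\[ M=1+O\Big(\big(\beta(\Delta)+w^{-1}+o(1)\big)e^{B'\beta(\Delta)}\Big). \]
Both estimates are uniform in $W$, the forms, and the interval.
\end{proposition}

\begin{proof}
Expand the squares. For squarefree $d_i,d_i'\le R$, the conditions $d_i,d_i'\mid L_i(n)$ for all $i$ define one residue class or the empty set. Replacing the proportion of such $n$ in the interval by their density causes a total error $O(R^{2t}(\log R)^tN^{-1/2})=o(1)$.

Write $\chi(x)=\int_\R\Phi(\xi)e^{-(1+\mathrm{i}\xi)x}\,d\xi$ with $\Phi$ a Schwartz function. Put
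\[ z_i=\frac{1+\mathrm{i}\xi_i}{\log R},\qquad z_i'=\frac{1+\mathrm{i}\xi_i'}{\log R},\qquad \alpha_i(p)=p^{-z_i}+p^{-z_i'}-p^{-z_i-z_i'}. \]
By the Chinese remainder theorem,
\begin{equation}\label{eq:integral}
M=\Big(\frac{\varphi(W)\log R}{W}\Big)^t\int_{\R^{2t}}\prod_{p\nmid W}E_p\,\prod_{i=1}^t\Phi(\xi_i)\Phi(\xi_i')\,d\xi_i\,d\xi_i'+o(1),
\end{equation}
where
\[ E_p=\E_{n\in\Z/p\Z}\prod_{i=1}^t\big(1-\alpha_i(p)1_{p\mid L_i(n)}\big). \]
Each $L_i$ has at most one root modulo $p$, so $E_p=1+O(p^{-1-1/\log R})$. Thus the Euler product converges absolutely and is at most $(\log R)^{O(1)}$ in size. This proves the first assertion. By the rapid decay of $\Phi$, it also lets us restrict the integral to $|\xi_i|,|\xi_i'|\le(\log R)^{1/2}$, at a cost of $o(1)$.

Now suppose that $\Delta\neq0$, and compare $E_p$ with
\[ F_p=\prod_{i=1}^t\frac{(1-p^{-1-z_i})(1-p^{-1-z_i'})}{1-p^{-1-z_i-z_i'}}=1-\frac1p\sum_{i=1}^t\alpha_i(p)+O(p^{-2}). \]
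We always have $E_p/F_p=1+O(1/p)$. If $p\nmid W\Delta$, the forms have $t$ distinct roots modulo $p$. In that case $E_p=1-p^{-1}\sum_i\alpha_i(p)$, and $E_p/F_p=1+O(p^{-2})$. Therefore
\[ \prod_{p\nmid W}\frac{E_p}{F_p}=1+O\Big(\big(\beta(\Delta)+w^{-1}\big)e^{B'\beta(\Delta)}\Big) \]
for a suitable $B'$. In the restricted range we have $z_i,z_i'\ll(\log R)^{-1/2}$, while $\sum_{p\mid W}(\log p)/p\ll\log\log N$. Hence $\prod_{p\mid W}F_p=(1+o(1))(\varphi(W)/W)^t$. Since $\zeta(1+z)=z^{-1}+O(1)$ near $z=0$, it follows that
\[ \prod_{p\nmid W}F_p=(1+o(1))\Big(\frac{W}{\varphi(W)}\Big)^t\prod_{i=1}^t\frac{z_iz_i'}{z_i+z_i'}. \]
Insert the last two displays into \eqref{eq:integral}. The result follows because
\[ \iint_{\R^2}\frac{(1+\mathrm{i}\xi)(1+\mathrm{i}\xi')}{2+\mathrm{i}\xi+\mathrm{i}\xi'}\Phi(\xi)\Phi(\xi')\,d\xi\,d\xi'=\int_0^\infty\chi'(x)^2\,dx=1, \]
and the double integral converges absolutely.
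\end{proof}

\section{The singular series on sums of powers}\label{sec:singular}

When $W$ is fixed, $\beta(\Delta)$ is not uniformly small, and we must control it on average. For shifts from an interval, averages of this kind go back to Gallagher \cite{Gal76}; see also \cite[Section 4]{Sh17}. For sums of powers we use a weighted form of a lemma of Romanoff \cite{Rom}. Let $\omega(q)$ be the number of prime factors of $q$, and let $\ord_q(g)$ be the multiplicative order of $g$ modulo $q$.

\begin{lemma}\label{lem:romanoff}
For every $K\ge1$, the series
\[ \sum_{\gcd(q,g)=1}\frac{\mu^2(q)K^{\omega(q)}}{q\ord_q(g)} \]
converges.
\end{lemma}

\begin{proof}
Every $q$ with $\ord_q(g)\le2^n$ divides $Q=\prod_{i\le2^n}(g^i-1)$, and $Q\le g^{4^n}$. By Mertens' theorem,
\[ \sum_{q\mid Q}\frac{\mu^2(q)K^{\omega(q)}}{q}=\prod_{p\mid Q}\Big(1+\frac Kp\Big)\ll_K(n+1)^K. \]
So the terms with $2^{n-1}<\ord_q(g)\le2^n$ contribute $O_K((n+1)^K2^{-n})$, which is summable over $n\ge0$.
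\end{proof}

Put $r=B+1$ and $G=\lfloor\log N/(8r\log g)\rfloor$. Our steps are
\begin{equation}\label{eq:steps}
S=\big\{g^{e_1}+\dots+g^{e_r}:\ (2a-1)G<e_a\le2aG\text{ for all }a\in[r]\big\}.
\end{equation}
They are all at most $rN^{1/4}$.

\begin{lemma}\label{lem:average}
Fix $J$ and $K\ge1$. Let $W=\prod_{p\le z}p$, where $z>\max(g,k,K)$ is fixed. Let $\lambda$ be a nonzero linear form in $J$ variables with integer coefficients in $[-k,k]$. Then for large $N$,
\[ \prob_{s\in S^J}\big(\lambda(s)=0\big)\le G^{-r} \]
and
\[ \E_{s\in S^J}1_{\lambda(s)\ne0}\big(e^{K\beta(\lambda(s))}-1\big)\le\rho_K(z)+o(1). \]
Here $\rho_K(z)$ depends only on $g,K,z$, and it tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Write $\lambda(s)=Z_1+\dots+Z_r$, where $Z_a$ collects the powers of $g$ with exponents in $((2a-1)G,2aG]$. The $Z_a$ are independent. Each $Z_a$ is a multiple of $g^{(2a-1)G}$ of size at most $Jkg^{2aG}$. For large $N$ a nonzero $Z_a$ is therefore larger in size than $|Z_1|+\dots+|Z_{a-1}|$, so $\lambda(s)=0$ forces every $Z_a$ to vanish. Fixing all exponents in $Z_a$ except one that carries a nonzero coefficient, we see that $\prob(Z_a=0)\le1/G$. This proves the first bound.

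For the second, let $\mathcal{D}$ be the set of squarefree integers whose prime factors all lie in $(z,\log N]$. If $q\in\mathcal{D}$, then $g$ and the nonzero coefficients of $\lambda$ are units modulo $q$. Fixing all exponents but one as before, we get
\[ \prob\big(q\mid\lambda(s)\big)\le\frac1{\ord_q(g)}+\frac1G. \]
Suppose that $\lambda(s)\neq0$. As $|\lambda(s)|\le N$, the primes above $\log N$ contribute at most $1/\log\log N$ to $\beta(\lambda(s))$. Since $e^{K/p}\le1+2K/p$ for $p>z$, we obtain
\[ e^{K\beta(\lambda(s))}\le e^{K/\log\log N}\sum_{q\in\mathcal{D}}\frac{(2K)^{\omega(q)}}q1_{q\mid\lambda(s)}. \]
The right side is at least $1$ for every $s$, including those with $\lambda(s)=0$. The expectation of the sum over $q$ is at most
\[ 1+\sum_{\substack{q>z\\ \gcd(q,g)=1}}\frac{\mu^2(q)(2K)^{\omega(q)}}{q\ord_q(g)}+\frac1G\prod_{p\le\log N}\Big(1+\frac{2K}p\Big). \]
The last term is $O_K((\log\log N)^{2K}/\log N)$. Take $\rho_K(z)$ to be the middle term, and apply Lemma \ref{lem:romanoff}.
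\end{proof}

\section{Pseudorandomness of the two majorants}\label{sec:pseudo}

\subsection{Proof of Proposition \ref{prop:add}}
Let $W=\prod_{p\le z}p$, where $z$ is a large constant. Take $S$ from \eqref{eq:steps}, and put $\nu(x)=\nu_W(Wx+b)$ for $x\in[N']$. Part (1) is \eqref{eq:prime}.

For part (2), let $\lambda_1,\dots,\lambda_t$ be as in Definition \ref{def:lfc}, and fix $s\in S^J$. Reduction modulo $N'$ affects $x+\lambda_i(s)$ for only $O(JN^{1/4})$ values of $x$. A product of $t$ values of $\nu_W$ is $O((R^2\log R)^t)=O(N^{1/4})$. Hence
\[ \E_{x\in X}\prod_i\nu(x+\lambda_i(s))=\E_{n\in[N']}\prod_i\nu_W\big(Wn+W\lambda_i(s)+b\big)+o(1), \]
and Proposition \ref{prop:corr} applies to the right side with $a_i=1$.

By Lemma \ref{lem:average}, the $s$ for which two of the values $\lambda_i(s)$ coincide have proportion $O(G^{-r})$. They contribute $O((\log N)^BG^{-r})=o(1)$. For the other $s$, put $\beta=\beta(\Delta)$ and $\beta_{ij}=\beta(\lambda_i(s)-\lambda_j(s))$, so that $\beta\le\sum_{i<j}\beta_{ij}$. With $K=(B'+1)T^2$ we have
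\[ \max\big(\beta e^{B'\beta},\,e^{B'\beta}-1\big)\le e^{(B'+1)\beta}-1\le\sum_{i<j}\big(e^{K\beta_{ij}}-1\big). \]
Averaging over $s$ with Lemma \ref{lem:average} gives
\[ \E_x\E_s\prod_i\nu(x+\lambda_i(s))=1+O\big(\rho_K(z)+z^{-1}\big)+o(1). \]
The error is at most $\eta$ once $z$, and then $N$, is large enough. \qed

\subsection{Proof of Proposition \ref{prop:mult}}
As in \cite{RT}, we consider primes $Wun+h$ with $u$ ranging over a multiplicative box. Here the dimension of the box grows with $N$, so that a positive proportion of the integers up to $H$ act on it.

We first remove a possible exceptional modulus. The Landau--Page theorem and the prime number theorem in progressions \cite[Chapters 14 and 20]{Dav} give a constant $c_1>0$ such that
\begin{equation}\label{eq:pnt}
\psi(y;q,h)=\frac{y}{\varphi(q)}+O\big(ye^{-c_1\sqrt{\log N}}\big)
\end{equation}
for $N\le y\le N^2$ and $q\le e^{\sqrt{\log N}}$, unless $q$ is a multiple of one exceptional integer $q_0=q_0(N)$. If $q_0$ exists, it is the conductor of a real primitive character, and $q_0\to\infty$ as $N\to\infty$. Such a conductor is at most $4$ times a squarefree number, so its largest prime factor $p_0$ also tends to infinity. If $q_0$ does not exist, put $p_0=\infty$.

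Let $W$ be the product of the primes $p\le(\log N)^{1/10}$ other than $p_0$. Let $\CQ$ be the set of primes $p\le(\log N)^{1/60}$ other than $p_0$, and let $\Gamma$ be the group they generate. Put
\[ K=\lfloor(\log N)^{1/30}\rfloor,\qquad X=[N]\times(\Z/K\Z)^{\CQ}. \]
An element of $\Gamma$ acts by adding its vector of exponents to the second coordinate. For $x=(n,e)$, choose representatives $0\le e_p<K$ and set
\[ u(e)=\prod_{p\in\CQ}p^{e_p},\qquad b(x)=Wu(e)n,\qquad \nu(x)=\nu_W(b(x)+h). \]
Note that $\log u(e)\ll(\log N)^{1/20}$. Put $f_0(x)=\nu(x)$ if $b(x)+h$ is a prime exceeding $N^{1/2}$, and $f_0(x)=0$ otherwise. Finally, choose a prime $H\asymp(\log N)^{B+k^2+1}$, and let $S$ be the set of integers of $\Gamma$ in $(H/4,H/2)$.

(1) The bound $(\log N)^{1/60}$ exceeds a fixed positive power of $H$. By Dickman's theorem \cite[Chapter III.5]{Ten}, there are $\gg H$ integers in $(H/4,H/2)$ with no prime factor above it. Only $o(H)$ of them are multiples of $p_0$. So $|S|\gg H$.

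(2) Fix $e$ and put $q=Wu(e)$. Then $q\le\exp(2(\log N)^{1/10})$, the exceptional modulus does not divide $q$, and $\varphi(q)/q=\varphi(W)/W$. By \eqref{eq:pnt}, the number of $n\in[N]$ for which $qn+h$ is a prime exceeding $N^{1/2}$ is at least $(1-o(1))WN/(\varphi(W)\log N)$. Now \eqref{eq:prime} gives $\E f_0\ge\kappa-o(1)$ and $f_0\le\kappa\log N$.

(3) Fix $e$ and apply Proposition \ref{prop:corr} to the average over $n$. Here $b_i=h$, and $a_i$ is the value of $u$ at the translate of $e$ by $\gamma_i$. This gives the upper bound. The exponents of a small element are $O_U(\log\log N)$, hence less than $K/2$ in size. So distinct $\gamma_i$ give distinct $a_i$. Then $\Delta\ne0$ and $\log|\Delta|\ll(\log N)^{1/20}$, whence
\[ \beta(\Delta)\le\frac1{p_0}+O\Big(\frac{\log|\Delta|}{(\log N)^{1/10}}\Big)=o(1). \]
Also $w\to\infty$. The average over $n$ is therefore $1+o(1)$, uniformly in $e$ and the $\gamma_i$.

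(4) Let $X_0$ consist of the $(n,e)$ with $e_p\ge K-U\log_2H$ for some $p\in\CQ$. Outside $X_0$, a small integer acts without any reduction modulo $K$, so $b(\gamma x)=\gamma b(x)$. The proportion of $e$ excluded is $O_U(|\CQ|\log H/K)=o(1)$. Since $\E_n\nu(n,e)=1+o(1)$ uniformly in $e$, we get $\E(\nu1_{X_0})=o(1)$. \qed

\section{The relative Szemer\'edi theorem along random walks}\label{sec:relative}

We return to a general action, written additively. For bounded functions, Theorem \ref{thm:relative} is a familiar consequence of the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK91}. That theorem states that for every $\alpha>0$ there is an $M$ such that every subset of $I^M$ of density at least $\alpha$ contains a combinatorial line. A line consists of $k$ words that agree outside a nonempty set $P\subset[M]$, the $j$th word being equal to $j$ on $P$.

\begin{lemma}[The dense case]\label{lem:dense}
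For every $\delta\in(0,1]$ there are $M$ and $c_0>0$, depending only on $k$ and $\delta$, with the following property. If $\tf:X\to[0,1]$ has $\E\tf\ge\delta$, then for every $n\ge1$ there is $m\in[M]$ with $\Lambda_{nm}(\tf)\ge c_0$.
\end{lemma}

\begin{proof}
Take $M$ from the density Hales--Jewett theorem with $\alpha=\delta/4$. The set $X'=\{x:\tf(x)\ge\delta/2\}$ has density at least $\delta/2$. Choose $x\in X$ uniformly, and let $d_1,\dots,d_M$ be independent sums of $n$ random steps. The set
\[ \Big\{a\in I^M:\ x+\sum_ia_id_i\in X'\Big\} \]
has expected density at least $\delta/2$. With probability at least $\delta/4$ its density is at least $\delta/4$, and then it contains a line. There are fewer than $(k+1)^M$ lines, so it contains some fixed line with probability at least $\delta/(4(k+1)^M)$.

That line corresponds to a $k$-AP in $X'$ with common difference $\sum_{i\in P}d_i$. For fixed $d_1,\dots,d_M$, the first term is uniform in $X$. The lemma follows with $m=|P|$ and $c_0=(\delta/2)^k\delta/(4(k+1)^M)$.
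\end{proof}

To compare $f$ with a bounded function, we split a walk of length $km$ into $k$ pieces. For $v_i\in S^m$ let $\overline{v}_i\in\Gamma$ be the sum of its entries. For $v=(v_i)_{i\in I}$ and $j\in I$ put
\[ \psi_j(v)=\sum_{i\in I}(j-i)\overline{v}_i. \]
This does not depend on $v_j$. The points $x+\psi_j(v)$ form a $k$-AP with common difference $\sum_i\overline{v}_i$, so
\begin{equation}\label{eq:simplex}
\Lambda_{km}(f)=\E_{x\in X}\E_{v\in(S^m)^I}\prod_{j\in I}f(x+\psi_j(v)).
\end{equation}
The next definition adapts to walks the discrepancy used by Zhao \cite{Zhao} and, in a local form, by Shao \cite[Section 8]{Sh17}.

\begin{definition}\label{def:norm}
For $F:X\to\R$, $m\ge1$ and $j\in I$, let
\[ \|F\|_{m,j}=\sup\Big|\E_{x\in X}\E_{v\in(S^m)^{I\setminus\{j\}}}F(x+\psi_j(v))\prod_{i\ne j}u_i(x,v)\Big|. \]
The supremum is over all functions $u_i$ with values in $[-1,1]$ such that $u_i(x,v)$ does not depend on $v_i$.
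\end{definition}

\begin{proposition}[A bounded model]\label{prop:model}
For every $\varepsilon>0$ there are $\ell\geq1$ and $\eta>0$, depending only on $k$ and $\varepsilon$, with the following property. Suppose that $\nu$ satisfies the $(k,4k,\eta)$-linear forms condition along $S$, and that $0\le f\le\nu$. Then there is $\tf:X\to[0,1]$ with $|\E f-\E\tf|\le\varepsilon$ and
\[ \|f-\tf\|_{m,j}\le\varepsilon\qquad\text{for all }m\ge\ell\text{ and }j\in I. \]
\end{proposition}

\begin{proposition}[Comparison of counts]\label{prop:count}
For every $\theta>0$ there are $\varepsilon,\eta>0$, depending only on $k$ and $\theta$, such that the following holds for every $m\ge1$. Suppose that $\nu$ satisfies the $(k,4km,\eta)$-linear forms condition along $S$. If $0\le f\le\nu$, $0\le\tf\le1$, and $\|f-\tf\|_{m,j}\le\varepsilon$ for all $j\in I$, then
\[ \Lambda_{km}(f)\ge\Lambda_{km}(\tf)-\theta. \]
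\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:relative}, assuming Propositions \ref{prop:model} and \ref{prop:count}]
We may assume that $\delta\le1$. Take $M$ and $c_0$ from Lemma \ref{lem:dense} for the density $\delta/2$. Take $\varepsilon\le\delta/2$ from Proposition \ref{prop:count} with $\theta=c_0/2$, and then $\ell$ from Proposition \ref{prop:model}. Put $J=4k\ell M$, and let $\eta$ be the smaller of the two tolerances.

Proposition \ref{prop:model} gives a model $\tf$ with $\E\tf\ge\delta/2$. By Lemma \ref{lem:dense} with $n=k\ell$, there is $m\in[M]$ with $\Lambda_{k\ell m}(\tf)\ge c_0$. Proposition \ref{prop:count}, with $\ell m$ in place of $m$, gives $\Lambda_{k\ell m}(f)\ge c_0/2$. Since $2\le k\ell m\le J$, the theorem follows.
\end{proof}

\section{The bounded model}\label{sec:model}

We use the dense model theorem of Green, Tao and Ziegler \cite{GT08,TZ08}, in the form given by Gowers \cite{Gow} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}.

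\begin{lemma}[Dense model theorem]\label{lem:dmt}
For every $\varepsilon>0$ there are an integer $K$ and a real $\varepsilon'>0$ with the following property. Let $\CF$ be a family of functions $X\to[-1,1]$, and let $0\le f\le\nu$. Suppose that
\[ \big|\E\big((\nu-1)D_1\cdots D_n\big)\big|\le\varepsilon' \]
for all $0\le n\le K$ and $D_1,\dots,D_n\in\CF$. Then there is $\tf:X\to[0,1]$ with $|\E((f-\tf)D)|\le\varepsilon$ for all $D\in\CF\cup\{1\}$.
\end{lemma}

A \emph{test function of type $(m,j)$} is a function
\[ D(x)=\E_{v\in(S^m)^{I\setminus\{j\}}}\Pi_x(v),\qquad \Pi_x(v)=\prod_{i\ne j}u_i\big(x-\psi_j(v),v\big), \]
with the $u_i$ as in Definition \ref{def:norm}. Translating $x$ shows that $\|F\|_{m,j}$ is the supremum of $|\E(FD)|$ over these $D$. So we must show that $\nu-1$ is almost orthogonal to products of test functions.

\subsection{Inserting common steps}
Regard $v$ as an array of steps with rows indexed by $I\setminus\{j\}$ and columns indexed by $[m]$. Let $\Xi=\{\pm1,\dots,\pm(k-1)\}$. For $\sigma=(\sigma_a)_{a\in\Xi}\in S^\Xi$ and $c\in[m]$, let $v^{c,\sigma}$ be the array obtained from $v$ by replacing the entry in row $i$ and column $c$ with $\sigma_{j-i}$, for every $i\ne j$. Define
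\[ D^\sigma(x)=\E_{c\in[m]}\E_v\Pi_x(v^{c,\sigma}). \]

\begin{lemma}\label{lem:common}
If $D$ is a test function of type $(m,j)$, then for every $x\in X$,
\[ \E_{\sigma\in S^\Xi}\big|D^\sigma(x)-D(x)\big|^2\le\frac1m. \]
\end{lemma}

\begin{proof}
We use the first-order part of Hoeffding's decomposition \cite{Hoe}. Fix $x$, and work in the space of functions of $v$ with the inner product given by $\E_v$. Let $V_c$ be the subspace of functions of mean zero that depend only on column $c$. The columns are independent, so $V_1,\dots,V_m$ are mutually orthogonal. The projection $\pi_c$ of $\Pi_x$ to $V_c$ is the conditional expectation of $\Pi_x$ given column $c$, minus $D(x)$. Bessel's inequality gives $\sum_c\|\pi_c\|_2^2\le\|\Pi_x\|_2^2\le1$.

The numbers $j-i$ with $i\ne j$ are distinct elements of $\Xi$, so $(\sigma_{j-i})_{i\ne j}$ is a uniformly random column. Hence
\[ \E_\sigma\big|\E_v\Pi_x(v^{c,\sigma})-D(x)\big|^2=\|\pi_c\|_2^2. \]
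Now average over $c$ and apply the Cauchy--Schwarz inequality.
\end{proof}

It is important that this holds for every $x$, because we are about to multiply by the unbounded function $\nu$.

\begin{lemma}\label{lem:products}
Suppose that $\nu$ satisfies the $(k,4k,\eta)$-linear forms condition along $S$, with $\eta\le1$. Let $D_1,\dots,D_n$ be test functions of types $(m_1,j_1),\dots,(m_n,j_n)$, with every $m_l\ge\ell$. Then
\[ \big|\E\big((\nu-1)D_1\cdots D_n\big)\big|\le3n\ell^{-1/2}+2\eta^{4^{1-k}}. \]
\end{lemma}

\begin{proof}
All the $D_l$ and $D_l^\sigma$ are bounded by $1$. By Lemma \ref{lem:common} and a telescoping sum,
\[ \Big|\prod_lD_l(x)-\E_\sigma\prod_lD_l^\sigma(x)\Big|\le n\ell^{-1/2} \]
for every $x$. Also $\E|\nu-1|\le2+\eta\le3$. It therefore suffices to show that
\begin{equation}\label{eq:common}
\Big|\E_x\E_\sigma(\nu(x)-1)\prod_lD_l^\sigma(x)\Big|\le2\eta^{4^{1-k}}.
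\end{equation}

Expand each $D_l^\sigma$, and fix the column and the array over which it is averaged. Put $\Psi(\sigma)=\sum_{a\in\Xi}a\sigma_a$ and substitute $x=y+\Psi(\sigma)$. Apart from $\nu-1$, every factor now has the shape
\[ u_i\big(y+\Psi(\sigma)-\psi_j(v^{c,\sigma}),\ v^{c,\sigma}\big). \]
This factor does not depend on $\sigma_a$, where $a=j-i$. Indeed, $\sigma_a$ occurs in $v^{c,\sigma}$ only in row $i$, which $u_i$ ignores. It also has the same coefficient $a$ in $\Psi(\sigma)$ and in $\psi_j(v^{c,\sigma})$, so it cancels from the first argument.

Grouping the factors according to $a$, we see that the expression in \eqref{eq:common} is an average of terms
\[ \Theta=\E_y\E_\sigma\big(\nu(y+\Psi(\sigma))-1\big)\prod_{a\in\Xi}U_a(y,\sigma), \]
where $|U_a|\le1$ and $U_a$ does not depend on $\sigma_a$. Apply the Cauchy--Schwarz inequality once for each of the $2k-2$ variables $\sigma_a$. Each application duplicates $\sigma_a$ and removes $U_a$. Writing $\sigma^{(\omega)}=(\sigma_a^{(\omega_a)})_{a\in\Xi}$, we obtain
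\[ |\Theta|^{4^{k-1}}\le\E_y\E_{\sigma^{(0)},\sigma^{(1)}\in S^\Xi}\prod_{\omega\in\{0,1\}^\Xi}\big(\nu(y+\Psi(\sigma^{(\omega)}))-1\big). \]
The $4^{k-1}$ forms $\Psi(\sigma^{(\omega)})$ are distinct, involve $4k-4$ variables, and have coefficients in $[-k,k]$. Expand the product and use the linear forms condition. The main terms cancel, leaving at most $2^{4^{k-1}}\eta$. This proves \eqref{eq:common}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}
Take $K$ and $\varepsilon'$ from Lemma \ref{lem:dmt}. Choose $\ell$ and $\eta\le1$ so that $3K\ell^{-1/2}+2\eta^{4^{1-k}}\le\varepsilon'$. Let $\CF$ consist of all test functions of all types $(m,j)$ with $m\ge\ell$. Lemma \ref{lem:products} verifies the hypothesis of Lemma \ref{lem:dmt}, and the resulting $\tf$ has the required properties. \qed

\section{The comparison of counts}\label{sec:counting}

For fixed $x$, the inner average in \eqref{eq:simplex} counts simplices in a weighted hypergraph. We can therefore use the counting lemma that Conlon, Fox and Zhao proved by densification \cite[Theorem 2.17]{CFZ}. The finitary form below is also recorded in \cite[Theorem 3.3]{RT}.

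Let $\CE$ be the set of the $k2^{k-1}$ pairs $(j,\omega)$ with $j\in I$ and $\omega\in\{0,1\}^{I\setminus\{j\}}$. For such a pair, and tuples $v^{(0)},v^{(1)}$ indexed by $I$, write $v^{(\omega)}=(v_i^{(\omega_i)})_{i\ne j}$.

\begin{lemma}[Conlon--Fox--Zhao]\label{lem:cfz}
For every $\theta>0$ there is $\varepsilon_0=\varepsilon_0(k,\theta)>0$ with the following property. Let $Y$ be a finite set. For $j\in I$, let $F_j,\widetilde{F}_j,V_j$ be functions on $Y^{I\setminus\{j\}}$ with $0\le F_j\le V_j$ and $0\le\widetilde{F}_j\le1$. Suppose that:
\begin{enumerate}
\item for every $E\subset\CE$,
\[ \Big|\E_{v^{(0)},v^{(1)}\in Y^I}\prod_{(j,\omega)\in E}V_j(v^{(\omega)})-1\Big|\le\varepsilon_0; \]
\item for every $j\in I$ and all $u_i:Y^{I\setminus\{j\}}\to\{0,1\}$ with $u_i$ independent of the $i$th coordinate,
\[ \Big|\E\Big((F_j-\widetilde{F}_j)\prod_{i\ne j}u_i\Big)\Big|\le\varepsilon_0. \]
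\end{enumerate}
Then the averages of $\prod_jF_j$ and $\prod_j\widetilde{F}_j$ over $Y^I$ differ by at most $\theta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $\varepsilon_0=\varepsilon_0(k,\theta/2)$ and $Y=S^m$. For $x\in X$, let $F_j(v)$, $\widetilde{F}_j(v)$ and $V_j(v)$ be the values of $f$, $\tf$ and $\nu$ at $x+\psi_j(v)$. Call $x$ \emph{good} if both hypotheses of Lemma \ref{lem:cfz} hold.

Let $Z_E(x)$ be the average in the first hypothesis. The forms $\psi_j(v^{(\omega)})$ are nonzero and distinct, because the variables that occur in one of them determine $j$ and $\omega$. Hence $Z_E(x)^2$ is an average over $4km$ steps of a product involving at most $k2^k\le4^k$ distinct forms. The linear forms condition applies to both $Z_E$ and $Z_E^2$, and gives $\E_x(Z_E(x)-1)^2\le3\eta$. So the first hypothesis fails for a proportion $O(\eta/\varepsilon_0^2)$ of the $x$.

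Let $\delta_j(x)$ be the largest value of the left side in the second hypothesis. For each $x$, choose functions $u_i$ that attain it, and multiply one of them by the appropriate sign. This shows that $\E_x\delta_j(x)\le\|f-\tf\|_{m,j}\le\varepsilon$. So the second hypothesis fails for a proportion at most $k\varepsilon/\varepsilon_0$ of the $x$.

Choose $\varepsilon$ and $\eta$ so that at most a proportion $\theta/2$ of the $x$ fail to be good. Since $f\ge0$ and $\tf\le1$, Lemma \ref{lem:cfz} and \eqref{eq:simplex} give
\[ \Lambda_{km}(f)\ge\E_x1_{x\text{ good}}\Big(\E_v\prod_j\tf(x+\psi_j(v))-\frac\theta2\Big)\ge\Lambda_{km}(\tf)-\theta. \qedhere \]
\end{proof}

This completes the proofs of Theorems \ref{thm:relative} and \ref{thm:digits}.

\section{From geometric to geoarithmetic progressions}\label{sec:geo}

It remains to prove Theorem \ref{thm:geo}. The plan is the one Bergelson \cite{Ber} used for dense sets: find one first term that works for many ratios, and then find a $k$-AP among those ratios. In our case the ratios form a sparse set. We therefore need the relative Szemer\'edi theorem of \cite[Theorem 2.4]{CFZ}, which we state in finitary form.

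\begin{lemma}[Conlon--Fox--Zhao]\label{lem:cfz-sz}
For every $\alpha>0$ there are $\eta',c'>0$ such that the following holds for all large primes $H$. Let $0\le F\le V$ be functions on $\Z/H\Z$ with $\E F\ge\alpha$. For $E\subset\CE$ put
\[ Z_E(V)=\E_{y^{(0)},y^{(1)}\in(\Z/H\Z)^I}\prod_{(j,\omega)\in E}V\Big(\sum_{i\neq j}(j-i)y_i^{(\omega_i)}\Big). \]
If $|Z_E(V)-1|\le\eta'$ for every $E$, then $\E_{n,e\in\Z/H\Z}\prod_{i\in I}F(n+ie)\ge c'$.
\end{lemma}

Let $N$ be large, and take the objects of Proposition \ref{prop:mult}. In this section, constants may also depend on the number of colours.

\subsection{Many geometric progressions}
Let $f$ be the restriction of $f_0$ to those $x$ for which $b(x)+h$ has a given colour. For a suitable colour we have $\E f\ge\delta$, with $\delta>0$ independent of $N$. Take $J,\eta,c$ from Theorem \ref{thm:relative}, and use Proposition \ref{prop:mult} with $U=Jk$.

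A linear form as in Definition \ref{def:lfc} is now a monomial $\prod_is_i^{c_i}$ with $|c_i|\le k$, so its values are small. Since $\Gamma$ is torsion-free, two distinct forms agree with probability at most $1/|S|$. By parts (1) and (3) of Proposition \ref{prop:mult}, each average in Definition \ref{def:lfc} equals
\[ 1+o(1)+O\big((\log N)^B/|S|\big)=1+o(1). \]
So Theorem \ref{thm:relative} gives $m$ with $2\le m\le J$ and $\Lambda_m(f)\ge c$. Let $\tau$ denote a product of $m-1$ independent random elements of $S$. Then
\begin{equation}\label{eq:gp}
\E_{x,\tau}f(x)\,\E_{n\in S}\prod_{j=1}^{k-1}f\big((\tau n)^jx\big)\ge c.
\end{equation}

\subsection{A majorant for the ratios}
Identify $\Z/H\Z$ with $[H]$. For each pair $(x,\tau)$ and each $n\in S$, define
\[ F_{x,\tau}(n)=\prod_{j=1}^{k-1}f\big((\tau n)^jx\big),\qquad V_{x,\tau}(n)=\prod_{j=1}^{k-1}\nu\big((\tau n)^jx\big). \]
For $n\notin S$ put $F_{x,\tau}(n)=0$ and $V_{x,\tau}(n)=1$. Thus $0\le F_{x,\tau}\le V_{x,\tau}$.

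\begin{lemma}\label{lem:variance}
For every $E\subset\CE$ we have $\E_{x,\tau}\nu(x)\big(Z_E(V_{x,\tau})-1\big)^2=o(1)$.
\end{lemma}

\begin{proof}
For $l\le k2^k$ and $n_1,\dots,n_l\in\Z/H\Z$, consider
\begin{equation}\label{eq:moment}
\E_{x,\tau}\nu(x)\prod_{i=1}^lV_{x,\tau}(n_i).
\end{equation}
It involves at most $1+(k-1)k2^k\le T$ factors of $\nu$, all at small translates of $x$. So it is $O((\log N)^B)$.

Suppose that the $n_i$ are distinct. The translates are by $1$ and by the numbers $(\tau n_i)^j$ with $n_i\in S$ and $1\le j<k$. Two of these can coincide only if they involve different powers of $\tau$, and such a coincidence determines $\tau$. As $m\ge2$, any given value of $\tau$ has probability at most $1/|S|$. Hence \eqref{eq:moment} is $1+o(1)$, uniformly for distinct $n_i$.

Both $Z_E$ and $Z_E^2$ are averages of products of values of $V_{x,\tau}$ along at most $k2^k$ linear forms that are distinct modulo $H$. Two of these forms agree with probability $O(1/H)$, and $(\log N)^B/H=o(1)$. Therefore $\E_{x,\tau}\nu(x)Z_E(V_{x,\tau})^a=1+o(1)$ for $a=0,1,2$. Expanding the square finishes the proof.
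\end{proof}

\subsection{Proof of Theorem \ref{thm:geo}}
For a set $\mathcal{G}$ of pairs $(x,\tau)$, call $\E_{x,\tau}\nu(x)1_{\mathcal{G}}(x,\tau)$ its \emph{weight}. The total weight is $1+o(1)$. By \eqref{eq:gp} and the bound $|S|\gg H$, there is a constant $\alpha>0$ with
\[ \E_{x,\tau}f(x)\,\E F_{x,\tau}\ge3\alpha. \]
Let $\mathcal{G}$ be the set of pairs with $f(x)>0$ and $\E F_{x,\tau}\ge\alpha$. The pairs outside $\mathcal{G}$ contribute at most $\alpha+o(1)$ to the last display. Since $f\le\nu$ and $F_{x,\tau}\le V_{x,\tau}$, we get
\[ \E_{x,\tau}\nu(x)1_{\mathcal{G}}(x,\tau)\,\E V_{x,\tau}\ge2\alpha-o(1). \]
When $|E|=1$ we have $Z_E(V_{x,\tau})=\E V_{x,\tau}$. So Lemma \ref{lem:variance} and the Cauchy--Schwarz inequality show that $\mathcal{G}$ has weight at least $2\alpha-o(1)$.

Take $\eta'$ and $c'$ from Lemma \ref{lem:cfz-sz}. By Lemma \ref{lem:variance}, the pairs with $|Z_E(V_{x,\tau})-1|>\eta'$ for some $E$ have weight $o(1)$. So do the pairs with $x\in X_0$. Fix a pair $(x,\tau)\in\mathcal{G}$ of neither kind. Then
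\[ \E_{n,e\in\Z/H\Z}\prod_{i\in I}F_{x,\tau}(n+ie)\ge c'. \]
Since $f\ll\log N$, the terms with $e=0$ contribute $O((\log N)^{k^2}/H)=o(1)$. Hence the support of $F_{x,\tau}$ contains a nonconstant $k$-AP modulo $H$. This support lies in $(H/4,H/2)$, so the progression is a $k$-AP of integers. Reversing it if necessary, write it as $n+ie$ with $i\in I$ and $e\ge1$.

Put $b=b(x)$, $a=\tau n$ and $d=\tau e$. Then $f((a+id)^jx)>0$ for all $i,j\in I$. As $x\notin X_0$, we have $b((a+id)^jx)=(a+id)^jb$. Therefore the numbers $b(a+id)^j+h$ are all primes of the chosen colour. Finally, $a\ge2$, $a+(k-1)d\le H^J$ and $b+h>N^{1/2}$. So $a+(k-1)d\le(\log b)^L$ with $L=J(B+k^2+1)+1$ when $N$ is large. Letting $N\to\infty$ gives infinitely many $b$. \qed

\end{document}
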